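# A short proof that abelian logic gates are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holroyd, Levine and Winkler proved that every finite abelian processor can be emulated by an acyclic network of adders, splitters, topplers, delayers and presinks. We give a one-page proof that writes the network down as an explicit formula, with no induction on the number of inputs. The same argument gives their refinements for bounded and for recurrent processors. Our networks have at most three topplers on any path. As a by-product we answer their question on floor depth: three nested floors always suffice, and three can be necessary.

## 1. Introduction

Write $\mathbb N=\{0,1,2,\dots\}$ and $u^+=\max(u,0)$. Let $e_i$ be the $i$th unit vector, and let $\mathbf 1[\cdot]$ denote an indicator. Vectors are ordered coordinatewise, and "increasing" is meant weakly.

A *finite abelian processor* [BL, HLW] has a finite set $Q$ of states, an initial state $q_0$ from which all states can be reached, and maps $t_i:Q\to Q$ and $o_i:Q\to\mathbb N^\ell$ for $1\le i\le k$. These satisfy
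$$t_it_j=t_jt_i,\qquad o_i+o_jt_i=o_j+o_it_j .$$
On reading the letter $i$ in state $q$, the processor outputs $o_i(q)$ and moves to $t_i(q)$. The two relations say that the final state and the total output do not depend on the order of the input letters. So the processor *computes* a function $F:\mathbb N^k\to\mathbb N^\ell$, where $F(x)$ is the total output after reading $x_i$ copies of each letter $i$. Clearly $F$ is increasing and $F(0)=0$.

The processor is *bounded* if $F$ is bounded. It is *recurrent* if every state can be reached from every other.

The *gates* are processors computing the following functions.

| Gate | Function |
|---|---|
| adder | $(u,v)\mapsto u+v$ |
| splitter | $u\mapsto(u,u)$ |
| toppler | $u\mapsto\lfloor (u+r)/m\rfloor$, for fixed integers $0\le r<m$ |
| delayer | $u\mapsto (u-1)^+$ |
| presink | $u\mapsto\min(u,1)$ |

A toppler with $m=1$ is just a wire. Note that $\lceil u/m\rceil=\lfloor (u+m-1)/m\rfloor$ is also computed by a toppler.

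A *network* will always be a finite directed acyclic network of gates, in which unused wires may be discarded. It computes the function obtained by composing its gates, and it *emulates* any processor that computes the same function.

**Theorem 1** (Holroyd, Levine and Winkler [HLW, Theorems 1.1–1.3]).

(a) *Every finite abelian processor is emulated by a network of adders, splitters, topplers, delayers and presinks.*

(b) *If the processor is bounded, topplers are not needed.*

(c) *If the processor is recurrent, delayers and presinks are not needed.*

### Previous work

Part (a) is the main theorem of [HLW], and the proof there is the only one I know of. It has three stages.

1. Part (c) is proved by induction on $k$ [HLW, §4].
2. A "pseudo-minimum" is constructed. This is an increasing, linear-plus-periodic function that agrees with the minimum near the diagonal. It is defined on part of a lattice, checked for consistency and monotonicity, and then extended [HLW, Proposition 6.3]. Stage 1 supplies a network for it.
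3. A second induction on $k$ proves (a). It uses a unary base case, a lemma on two-layer functions, an interleaving lemma based on stage 2, and separate reductions for zero and positive slope [HLW, §6].

Stage 1 shows that the function of a recurrent processor can be written with floors nested at most $k$ deep, and [HLW, §8.1] asks whether this is sharp. Przybocki [P] recently reproved the bound $k$ through a normal form for terms built from addition and floor division.

### What is new

Section 2 proves (a) directly from the definitions. We write each coordinate of $F$ as the maximum of finitely many simple functions that stay within bounded distance of one another. A single identity then computes this maximum with two layers of topplers. This replaces all three stages above. Section 3 gives (b) and (c) by small variations of the argument. No result of [HLW] is used in either section.

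The networks obtained have at most three topplers on any directed path. Section 4, which is not needed for Theorem 1, uses this to settle the floor depth question.

Several ingredients come from [HLW]. They use Hermite's identity under the name "meagerization". They observe that rounding an average gives the minimum of two integers that differ by at most one, and that an extremum is needed only near the diagonal. Their bounded case uses the indicators $\mathbf 1[x\ge a]$. An expression of the same shape as (1) below, with a floor in place of the ceiling, occurs in the "key identity" of [P], where it serves to lower the depth of one variable.

## 2. Proof of the main theorem

Splitters let us use any value as often as we like. We may therefore treat each coordinate $f:\mathbb N^k\to\mathbb N$ of $F$ separately. It suffices to write $f$ as a formula in $x_1,\dots,x_k$ using addition and the toppler, delayer and presink functions.

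Multiplication by a constant in $\mathbb N$ is repeated addition, and an empty sum is a wire fed by nothing. (This convention is needed for the zero function in (c). In (a) and (b), a presink followed by a delayer would do instead.)

### The maximum of nearby integers

**Lemma 2.** *Let $D\ge1$ be an integer, and let $g_1,\dots,g_N$ be integers, any two of which differ by at most $D$. Then*
$$\max_a g_a=\sum_{j=0}^{D-1}\left\lceil\frac1N\sum_{a}\left\lfloor\frac{g_a+j}{D}\right\rfloor\right\rceil .\tag{1}$$

*Proof.* Let $M=\max_a g_a$ and $M_j=\lfloor (M+j)/D\rfloor$. For fixed $j$, each number $\lfloor (g_a+j)/D\rfloor$ equals $M_j$ or $M_j-1$, and at least one equals $M_j$. Their average therefore rounds up to $M_j$.

It remains to see that $\sum_jM_j=M$, which is Hermite's identity. If $M=sD+r$ with $0\le r<D$, then $r$ of the numbers $M_j$ equal $s+1$ and the other $D-r$ equal $s$. ∎

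### Writing $f$ as such a maximum

Since $Q$ is finite, there is an integer $\lambda\ge1$ with $t_i^{2\lambda}=t_i^{\lambda}$ for all $i$, for example $\lambda=|Q|!$. The inputs $\lambda e_i$ and $2\lambda e_i$ lead to the same state, so any further input produces the same further output. With $c_i=f(2\lambda e_i)-f(\lambda e_i)\in\mathbb N$, this says that
$$f(y+\lambda e_i)=f(y)+c_i\qquad\text{whenever } y_i\ge\lambda .\tag{2}$$

Let $A=\{0,\dots,2\lambda-1\}^k$ and $D=1+f(3\lambda,\dots,3\lambda)$. For $a\in A$ define
$$g_a(x)=f(a)\,\mathbf 1[x\ge a]+\sum_{i=1}^k c_i\left\lfloor\frac{\bigl(x_i-\max(a_i,\lambda)\bigr)^+}{\lambda}\right\rfloor .\tag{3}$$

**Lemma 3.** *Let $x\in\mathbb N^k$. Then $f(x)-D\le g_a(x)\le f(x)$ for every $a\in A$, and $g_a(x)=f(x)$ for some $a\in A$.*

*Proof.* Fix $a$. Subtract $\lambda$ repeatedly from each coordinate $x_i$, for as long as the result is at least $\max(a_i,\lambda)$. Call the final vector $y$. Then $y_i<3\lambda$ for all $i$, and $y\ge a$ if and only if $x\ge a$.

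The $i$th floor in (3) counts the subtractions made in coordinate $i$. By (2), each of them lowers $f$ by exactly $c_i$. Hence
$$f(x)-g_a(x)=f(y)-f(a)\,\mathbf 1[y\ge a].$$
Since $f$ is nonnegative and increasing, the right side lies between $0$ and $D$.

For the last claim, choose $a_i=x_i$ if $x_i<\lambda$, and $a_i=\lambda+(x_i\bmod\lambda)$ otherwise. Then $y=a$, so the right side is $0$. ∎

### The network

*Proof of Theorem 1(a).* Each $g_a$ is computed by a network, as follows.

- The $i$th floor in (3) is computed by $\max(a_i,\lambda)$ delayers followed by a toppler.
- For $a_i\ge1$, the bit $\mathbf 1[x_i\ge a_i]$ is computed by $a_i-1$ delayers followed by a presink.
- The conjunction of two bits $u,v$ is $(u+v-1)^+$. This gives $\mathbf 1[x\ge a]$ for every $a\ne0$. For $a=0$ the indicator is not needed, because $f(0)=0$.

By Lemma 3, the numbers $g_a(x)$ differ by at most $D$ and have maximum $f(x)$. So Lemma 2 gives
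$$f(x)=\sum_{j=0}^{D-1}\left\lceil\frac1{|A|}\sum_{a\in A}\left\lfloor\frac{g_a(x)+j}{D}\right\rfloor\right\rceil .\tag{4}$$
Each floor and each ceiling in (4) is a toppler. ∎

**Remark.** Every directed path in this network meets at most three topplers. The size can also be read off. We have $f(a)\le D$, and (2) gives $\sum_ic_i\le f(2\lambda,\dots,2\lambda)\le D$. So each $g_a$ takes $O(k\lambda+D)$ gates, and $f$ takes $O\bigl((2\lambda)^k(k\lambda+D)\bigr)$ gates.

## 3. Bounded and recurrent processors

*Proof of Theorem 1(b).* If $f$ is bounded, then (2) forces every $c_i$ to be $0$. Lemma 3 now gives
$$f(x)=\max_{a\in A}f(a)\,\mathbf 1[x\ge a]=\sum_{j=1}^{D}\min\Bigl(1,\sum_{a\in A:\ f(a)\ge j}\mathbf 1[x\ge a]\Bigr).$$
Each minimum is a presink, and the indicators were computed above without topplers. ∎

*Proof of Theorem 1(c).* The map $t_i^\lambda$ fixes the state $q=t_i^\lambda(q_0)$. By recurrence, $q_0=t(q)$ for some composition $t$ of transition maps. Since $t_i^\lambda$ commutes with $t$, it also fixes $q_0$. Thus $f(y+\lambda e_i)-f(y)$ does not depend on $y$, and (2) holds for all $y\in\mathbb N^k$.

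Extend $f$ to $\mathbb Z^k$ by this rule. The extension is increasing, because any two points can be translated into $\mathbb N^k$ by a common element of $\lambda\mathbb N^k$.

Now take $A=\{0,\dots,\lambda-1\}^k$ and $D=1+\sum_ic_i$, and replace (3) by
$$g_a(x)=f(-a)+\sum_{i=1}^kc_i\left\lfloor\frac{x_i+a_i}{\lambda}\right\rfloor .$$
Then $g_a(x)=f(y)$, where $y_i=\lambda\lfloor (x_i+a_i)/\lambda\rfloor-a_i$ lies in $(x_i-\lambda,\,x_i]$. Hence $f(x)-D\le g_a(x)\le f(x)$, with $g_a(x)=f(x)$ when $a\equiv-x\pmod\lambda$. By Lemma 2, formula (4) holds again.

This expresses $f$ using variables, integer constants, addition and floor division. To remove the constants, let the wire for each subexpression $u$ carry $\tilde u=u-u(0)$. Constants become zero and sums remain sums. If $v=\lfloor u/m\rfloor$, then
$$\tilde v=\left\lfloor\frac{\tilde u+(u(0)\bmod m)}{m}\right\rfloor,$$
which is a toppler applied to $\tilde u$. So a network of adders, splitters and topplers computes $\tilde f=f$. Again, every directed path meets at most three topplers. ∎

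## 4. Floor depth

Following [HLW], call $f:\mathbb N^k\to\mathbb N$ *ZILP* if it vanishes at $0$, is increasing, and is the sum of a linear function and a periodic function. The last condition means that, for some $\lambda\ge1$ and some constants $c_i$, equation (2) holds for all $y\in\mathbb N^k$.

Let $\mathcal R_0$ be the set of affine functions with coefficients in $\mathbb N$. Let $\mathcal R_n$ be the set of finite sums of functions $\lfloor g/m\rfloor$, with $g\in\mathcal R_{n-1}$ and $m$ a positive integer. The *floor depth* of $f$ is the least $n$ with $f\in\mathcal R_n$.

**Theorem 4.** *Every ZILP function has floor depth at most $3$. For each $k\ge1$, some ZILP function on $\mathbb N^k$ has floor depth at least $\min(k,3)$.*

Together with the upper bound $k$ of [HLW, §8.1], this shows that the largest floor depth in $k$ variables is exactly $\min(k,3)$. So their bound is sharp if and only if $k\le3$.

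*Proof.* After its first paragraph, the proof of Theorem 1(c) uses only that $f$ is ZILP. It gives a network of adders, splitters and topplers with at most three topplers on any path. Hence $f\in\mathcal R_3$.

For the lower bounds, note that every $g\in\mathcal R_1$ is a sum of terms $\varphi(w\cdot x)$, with $\varphi$ increasing and $w\in\mathbb N^k$.

**The case $k=1$.** The function $\lfloor x/2\rfloor$ is not affine.

**The case $k=2$.** We use a configuration of Mikulincer and Reichman [MR, §4]. Since $0\le2\min(w_1,w_2)$ and $w_1+w_2\le2\max(w_1,w_2)$, every $g\in\mathcal R_1$ satisfies
$$g(0,0)+g(1,1)\le g(2,0)+g(0,2).$$
The ZILP function $\bigl\lfloor(\lceil x_1/2\rceil+\lceil x_2/2\rceil)/2\bigr\rfloor$ violates this inequality.

**The case $k\ge3$.** It suffices to treat $k=3$, since we can add variables on which the function does not depend. Let
$$S=\{(0,3,6),\ (3,6,0),\ (6,0,3)\}.$$
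Let $S'$ consist of the other three permutations of $(0,3,6)$, and put $T=S'+(2,2,2)$. We claim that
$$\sum_{x\in S}g(x)\le\sum_{x\in T}g(x)\qquad\text{for all } g\in\mathcal R_1 .\tag{5}$$

It is enough to check one term $\varphi(w\cdot x)$. Choose $i\ne j$ to minimize $\delta=|w_i-w_j|$. In increasing order, the entries of $w$ are at least $0$, $\delta$ and $2\delta$, so $w\cdot(2,2,2)\ge6\delta$. Swapping coordinates $i$ and $j$ maps $S$ onto $S'$ and lowers $w\cdot x$ by at most $6\delta$. Swapping and then adding $(2,2,2)$ is therefore a bijection $S\to T$ that does not lower $w\cdot x$. This proves (5).

On the box $B=\{0,\dots,8\}^3$, which contains $S$ and $T$, let $h(x)=1$ if $x\ge s$ for some $s\in S$, and let $h(x)=0$ otherwise. Then $h$ is increasing, $h(0)=0$, and $h=1$ on $S$.

Also $h=0$ on $T$. Indeed, suppose $s\le s'+(2,2,2)$ with $s\in S$ and $s'\in S'$. All entries of $s$ and $s'$ are multiples of $3$, so $s\le s'$. Their coordinate sums are equal, so $s=s'$, which is impossible.

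Now define
$$f(x)=h(x\bmod9)+\sum_{i=1}^3\lfloor x_i/9\rfloor .$$
When a coordinate wraps around modulo $9$, the sum rises by $1$ and $h$ falls by at most $1$. So $f$ is increasing, and hence ZILP.

Suppose $f\in\mathcal R_2$, so that $f$ is a sum of terms $\lfloor g/m\rfloor$ with $g\in\mathcal R_1$. These terms are increasing and $\mathbb N$-valued, and $f(8,8,8)=1$. Hence all but one of them vanish on $B$, and the remaining term $\lfloor g/m\rfloor$ equals $h$ on $B$. Then $g\ge m$ on $S$ and $g<m$ on $T$, contradicting (5). ∎
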